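\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\TW}{TW}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\oP}{o_{\mathbb P}}

\begin{document}
\title{Free energy of the bipartite spherical SK model from critical to zero temperature, for general disorder and arbitrary species sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

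\begin{abstract}
Collins-Woodfin and Le proved that the free energy of the bipartite spherical Sherrington--Kirkpatrick model fluctuates like an independent sum of a Gaussian and a Tracy--Widom variable in a window of width $n^{-1/3}\sqrt{\log n}$ around the critical point. Their theorem requires Gaussian couplings and species of proportional sizes. We prove one approximation of this form that holds for every sequence of inverse temperatures with $\liminf\beta/\beta_c\ge1$, for arbitrary diverging species sizes, and for all standardized i.i.d.\ couplings with a finite fourth moment. In this generality the moment condition is also necessary. The proof yields the Tracy--Widom law for sample covariance matrices of arbitrary aspect ratio under a fourth moment condition.
\end{abstract}

\section{Introduction}
In a bipartite spin glass the spins form two species, and each spin is coupled only to those of the other species. The spherical version, called the bipartite spherical Sherrington--Kirkpatrick (SSK) model, is a function of the singular values of the coupling matrix. This makes it possible to study its phase transition at the level of fluctuations.

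Let $n\le m$, and let $J$ be an $n\times m$ matrix whose entries are i.i.d.\ with a fixed law of mean $0$ and variance $1$. Let $\omega_n$ be the uniform probability measure on $\{\sigma\in\R^n:|\sigma|^2=n\}$. The partition function and the free energy at inverse temperature $\beta$ are
\[
Z=\iint\exp\Big(\frac{\beta}{\sqrt{n+m}}\,\sigma^TJ\tau\Big)\,\dd\omega_n(\sigma)\,\dd\omega_m(\tau),
\qquad F_{n,m}(\beta)=\frac{\log Z}{n+m}.
\]
We write $\langle\cdot\rangle$ for averages under the associated Gibbs measure.

\subsection{Background and related literature}
For the one-species SSK model at fixed temperature, Baik and Lee \cite{BL16} found Gaussian fluctuations above the critical temperature and Tracy--Widom fluctuations below it. The crossover was established by Landon \cite{La} and by Johnstone, Klochkov, Onatski and Pavlyshyn \cite{JKOP}. It has recently been transferred to the Ising SK model by Du and Huang \cite{DH} at the critical point, and by Cheng, Liu, Shao and Xu \cite{CLSX} in the rest of the window. The papers \cite{JKOP,CLSX} allow non-Gaussian disorder under moment matching hypotheses that include a vanishing third moment.

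For the bipartite SSK model with proportional species and light-tailed disorder, Baik and Lee \cite{BL20} treated all fixed non-critical temperatures. Choo and Lee \cite{ChL} consider general spin distributions at fixed high temperature. The work closest to ours is that of Collins-Woodfin and Le \cite{CWL}, which relies on their edge central limit theorem \cite{CWL2}. They obtain a Gaussian plus Tracy--Widom limit under three assumptions: $J$ is Gaussian, $n/m=\lambda+O(n^{-1})$ with $\lambda\in(0,1]$, and $\beta=\beta_c+bn^{-1/3}\sqrt{\log n}$ with $b$ fixed. We remove all three.

\subsection{Main theorem}
Set
\[
y=\sqrt{n/m},\qquad N=\sqrt{nm},\qquad \beta_c=\sqrt{(n+m)/N},\qquad t=\beta/\beta_c,
\]
and write $Z=Z(t)$. For $t\ge3/4$, let $q_t$ be the positive root of $(y+q)(1+yq)=t^2(1+y)^2$, so that $q_1=1$. Define
\[
B(q)=Nq-\frac n2\log\Big(1+\frac qy\Big)-\frac m2\log(1+yq),\qquad
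\cF(t)=\begin{cases}Nt^2/2,&t\le1,\\ N/2+B(q_t)-B(1),&t\ge1,\end{cases}
\]
\[
v=\Big(\frac12\log\frac1{\max\{1-t,\,n^{-1/3}\}}\Big)^{1/2},\qquad
a(t)=\frac{n^{1/3}(q_t-1)_+}{2(1+y)^{2/3}}.
\]
Throughout, $\cN$ is a standard normal variable and $\TW_1$ is an independent GOE Tracy--Widom variable.

\begin{theorem}\label{thm:main}
Suppose that $\E J_{11}^4<\infty$. Let $m=m_n\ge n$ be any sequence, and let $t=t_n$ be any sequence, bounded or not, with $\liminf t_n\ge1$. Then, as $n\to\infty$,
\[
\sup_{x\in\R}\Big|\PP\Big(\log Z(t)-\cF(t)+\frac{v^2}2\le x\Big)-\PP\big(v\,\cN+a(t)\TW_1\le x\big)\Big|\longrightarrow0 .
\]
\end{theorem}

For example, if $n/m\to\lambda\in[0,1]$ at any rate and $t=1+bn^{-1/3}\sqrt{\log n}$, then $q_t-1\sim2(t-1)$ and
\[
\frac{\log Z-\cF(t)+\frac1{12}\log n}{\sqrt{\frac16\log n}}\longrightarrow\cN+\frac{\sqrt6\,b_+}{(1+\sqrt\lambda)^{2/3}}\TW_1 .
\]
For $\lambda>0$, replacing $b$ by $b/\beta_c$ gives the parametrization of \cite{CWL}.\footnote{The resulting coefficient is the one derived in Section 4.3 of the August 2023 version of \cite{CWL}. The coefficient displayed in Theorem 1.1 of that version differs from it by a factor $(1+\lambda)/\lambda$.}

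Theorem \ref{thm:main} fails for every law with an infinite fourth moment, already at the critical point and whatever the centering.

\begin{theorem}\label{thm:nec}
If $\E J_{11}^4=\infty$, there is a sequence $m_n\ge n$ along which $\sup_x\PP(|\log Z(1)-x|\le n)\to0$.
\end{theorem}

We do not use edge universality for random matrices. Instead, we deduce it.

\begin{theorem}\label{thm:TW}
Suppose that $\E J_{11}^4<\infty$, and let $\mu_1$ be the largest eigenvalue of $JJ^T$. For any sequence $m\ge n\to\infty$,
\[
\frac{\mu_1-(\sqrt n+\sqrt m)^2}{(\sqrt n+\sqrt m)(n^{-1/2}+m^{-1/2})^{1/3}}\longrightarrow\TW_1\quad\text{in distribution.}
\]
\end{theorem}

For $m\asymp n$, Ding and Yang \cite{DY} prove this convergence under a slightly weaker tail condition. The results we know of for $m/n\to\infty$ assume Gaussian entries \cite{EK,RRV}, symmetric light-tailed entries \cite{Pe}, or all moments together with $\log m\asymp\log n$ \cite{BKYY}.

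Two cases lie outside our statements. At fixed $t<1$ the fluctuations of $\log Z$ have order one and depend on $\E J_{11}^4$ \cite{BL20}, and we do not revisit that regime. Also, Theorem \ref{thm:nec} uses $m\gg n$, so it does not identify the exact tail condition when $m\asymp n$.

\subsection{Overview of the proof methods}
In place of the double contour integral of \cite{BL20,CWL}, we write $Z$ as an average over a sum of independent negative binomial variables. All terms are positive, and this gives a saddle point approximation that is uniform in $m$ and $t$. For Gaussian disorder we evaluate the approximation with loop equations, following the method of Johansson \cite{Jo} and of Bourgade, Mody and Pain \cite{BMP}. One such equation gives both the central limit theorem and the asymptotic independence.

For general disorder we apply Lindeberg's method directly to the free energy, as was done for Ising spins in \cite{CH,CLSX}. Spherical spins are unbounded, so we first restrict to delocalized configurations; Sawhney and Sellke \cite{SS} use delocalization to prove universality of the leading order. Near $t=1$ the total error must be $o(\sqrt{\log n})$. The fourth order terms contribute $O(1)$. The third order terms could be as large as $N^{1/2}$, and we control them by flipping the sign of one column and then of one row. This is related to the iterated expansion of terms with unmatched indices in Green function comparison \cite{SX}. Finally, we show that the restriction is harmless. A weak delocalization bound gives a rough comparison. The rough comparison locates the saddle point, and this gives the sharp delocalization bound.

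\subsection{Organization}
Section \ref{sec:prelim} introduces the saddle point and the basic estimates. Sections \ref{sec:high}--\ref{sec:ind} treat Gaussian disorder. Section \ref{sec:gen} proves Theorems \ref{thm:main} and \ref{thm:TW}, and Section \ref{sec:nec} proves Theorem \ref{thm:nec}. The appendices prove the technical lemmas of Sections \ref{sec:prelim} and \ref{sec:gen}.

\section{Set-up and preliminaries}\label{sec:prelim}
Except in Section \ref{sec:nec}, we assume that $\E J_{11}^4<\infty$ and that $n$ is large. Constants $c,C>0$ do not depend on $n$ or $m$. We write $\|\cdot\|_p$ for $L^p$ norms of random variables, and ``a.a.s.'' means with probability tending to one.

It suffices to prove Theorem \ref{thm:main} along a subsequence of any given subsequence. We may therefore assume that $y$ and $v/(v+a(t))$ converge, and that $t$ stays in one of the regimes considered below. The limit laws are continuous, so we only need convergence in distribution after division by $v+a(t)$. Note that $v\to\infty$.

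\subsection{Preliminaries for the bipartite SSK model}
Put $X=J/\sqrt N$, so that the exponent in $Z$ is $t\sigma^TX\tau$. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $W=XX^T$, and define
\[
x_j=\lambda_j-y-y^{-1},\qquad\Lambda(z)=z+y+y^{-1},\qquad L(z)=y\Lambda(z),\qquad S(z)=\sum_{j=1}^n\frac1{z-x_j}.
\]
For real $x$, write $\hat x=n^{2/3}(1+y)^{-4/3}(x-2)$. The variable in Theorem \ref{thm:TW} is $\hat x_1$.

In these coordinates the Mar\v cenko--Pastur density is $p_{\rm MP}(x)=\sqrt{4-x^2}/(2\pi L(x))$ on $[-2,2]$. Writing $z=w+1/w$ with $|w|<1$, its Stieltjes transform is
\[
s(z)=\int\frac{p_{\rm MP}(x)\,\dd x}{z-x}=\frac w{1+yw}=\frac{y+w}{L(z)}.
\]
We also use $r=1/w-w=\sqrt{z^2-4}$ and
\[
\Delta(z)=S(z)-ns(z),\qquad U(z)=\sum_j\log|z-x_j|-n\int\log|z-x|\,p_{\rm MP}(x)\,\dd x .
\]

Let $(x)_k=x(x+1)\cdots(x+k-1)$. For $\mathbf h\in\R^m$,
\begin{equation}\label{eq:f}
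\int e^{\mathbf h\cdot\tau}\dd\omega_m(\tau)=f(|\mathbf h|^2),\qquad f(x)=\sum_{k\ge0}\frac{(mx/4)^k}{k!\,(m/2)_k},\qquad 0\le(\log f)'\le\tfrac12 ,
\end{equation}
where the last bound follows by comparing coefficients. Thus $Z(t)=\int f(t^2\sigma^TW\sigma)\,\dd\omega_n(\sigma)$.

For $t\ge3/4$ and $\g\ge1$, let $q_t(\g)$ be the positive root of $(y+q)(1+yq)=t^2L(\g)$, so that $q_t=q_t(2)$. Then $q_t(\g)\ge c$, and
\begin{equation}\label{eq:dq}
\frac Nt\,\partial_\g q_t(\g)=\frac{nt}{1+y^2+2yq_t(\g)}=\frac{nt}{\sqrt{(1-y^2)^2+4yt^2L(\g)}},\qquad
\partial_tq_t(\g)=\frac{2tL(\g)}{1+y^2+2yq_t(\g)}.
\end{equation}
If $\g$ is bounded, then $yq_t(\g)\le Ct$. If in addition $t\le5$, then $q_t(\g)\asymp1$, $\partial_tq_t(\g)\asymp1$ and $N\partial_\g q_t(\g)\asymp n$. Define
\[
G_t(\g)=B(q_t(\g))+\frac n2\log\Lambda(\g)-\frac12\sum_j\log(\g-x_j),\qquad\psi_t(\g)=\frac{y+q_t(\g)}{L(\g)}.
\]
Let $\tilde G_t$ be obtained from $G_t$ by replacing the sum with $n\int\log(\g-x)p_{\rm MP}(x)\,\dd x$. Thus $G_t=\tilde G_t-U/2$. From $B'(q)=\frac{Nq}2\frac{\dd}{\dd q}\log[(y+q)(1+yq)]$ we obtain
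\begin{equation}\label{eq:dG}
G_t'=\frac12(n\psi_t-S)=\frac1{2\Lambda(\g)}\Big(Nq_t(\g)-\sum_j\frac{\lambda_j}{\g-x_j}\Big),\qquad\tilde G_t'=\frac n2(\psi_t-s).
\end{equation}
Moreover $\tilde G_t(\g)-B(q_t(\g))=Nw/2-B(w)$, because both sides have derivative $-Nw/(2\Lambda)$ and vanish at infinity. Put $\tilde\g_t=t^2+t^{-2}$ for $t\le1$, and $\tilde\g_t=2$ for $t\ge1$. In the first case $q_t(\tilde\g_t)=w=t^2$, so $\tilde G_t'(\tilde\g_t)=0$. In both cases
\begin{equation}\label{eq:F}
\tilde G_t(\tilde\g_t)=\cF(t),\qquad\psi_t(2)-s(2)=\frac{q_t-1}{(1+y)^2}.
\end{equation}

\subsection{Probability and random matrix preliminaries}
We use the following known results.
\begin{enumerate}[(R1)]
\item Under a finite fourth moment, $x_1\to2$ in probability. See \cite{YBK} when $\lim y>0$ and \cite{CP} when $y\to0$.
\item If $J$ is Gaussian, then for any $m\ge n\to\infty$ the vector $(\hat x_1,\hat x_2,\hat x_3)$ converges in distribution, and $\hat x_1\to\TW_1$ \cite{EK,RRV}.
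\item A law on the nonnegative integers is unimodal if its generating function $P$ satisfies $P(0)>0$ and the Taylor coefficients of $P'/P$ are nonnegative and nonincreasing \cite[Section 2]{SvH}.
\item Let $\mathbf z$ have i.i.d.\ centered entries with absolute moments $\nu_p$, and let $A$ be real symmetric. For $p\ge2$,
\[
\E|\mathbf z^TA\mathbf z-\nu_2\Tr A|^p\le C_p\Big[(\nu_4\Tr A^2)^{p/2}+\nu_{2p}\sum_k|A_{kk}|^p+\nu_p\sum_k\big(\nu_2(A^2)_{kk}\big)^{p/2}+\nu_p^2\sum_{k,l}|A_{kl}|^p\Big].
\]
This is Rosenthal's inequality for the diagonal part, together with its extension to canonical $U$-statistics of order two \cite[Section 2]{GLZ} for the off-diagonal part.
\end{enumerate}
We also need a local law that is uniform in $m$. It is proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:local}
Let $J$ be Gaussian.
\begin{enumerate}[(i)]
\item If $0<\eta\le2$ and $1\le E\le\min\{3,2+4\eta\}$, then $\|\Delta(E+\ii\eta)\|_2\le C/\eta$. If $\eta\ge1$, then $\|\Delta(2+\ii\eta)\|_2\le C/\eta^2$.
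\item If $0<\kappa\le1/2$, then $\E\big[\mathbf 1_{\{x_1\le2+\kappa/20\}}\sup_{|z-2-\kappa|\le4\kappa/5}|\Delta(z)|\big]\le C/\kappa$.
\end{enumerate}
\end{lemma}

\subsection{The good event and the saddle point}
Let $\cE=\{1\le x_1\le3,\ \sum_jx_j\ge-2n\}$. The sum has mean $-ny$ and bounded variance, so $\cE$ holds a.a.s.\ by (R1). On $\cE$ we have $1/y\le\lambda_1\le5/y$, and at least half of the $x_j$ are at least $-7$.

On $\cE$, the function $G_t$ has a unique critical point $\g_t>x_1$, determined by
\begin{equation}\label{eq:saddle}
\sum_j\frac{\lambda_j}{\g_t-x_j}=Nq_t(\g_t).
\end{equation}
It decreases in $t$. The left side lies between $\lambda_1/(\g_t-x_1)$ and $n\lambda_1/(\g_t-x_1)$. Hence $\g_t\le C_0$ for some integer constant $C_0\ge4$, and $\g_t-x_1\ge c/n$ when $t\le5$. With $\cG(t)=G_t(\g_t)$, differentiation gives
\begin{equation}\label{eq:deriv}
(\cG-\cF)'(t)=\frac Nt\big(q_t(\g_t)-q_t(\tilde\g_t)\big).
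\end{equation}
The following deterministic lemma is proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:saddle}
On $\cE$, the following hold for $t\ge3/4$.
\begin{enumerate}[(i)]
\item $|\log Z(t)-\cG(t)|\le C\log(nt)$.
\item Let $\Sigma=\sum_j(\g_t-x_j)^{-2}$, and let $\Sigma'$ be the same sum restricted to those $j\ge3$ with $x_j\ge0$. If $t\le5$, then
\[
c\sqrt{n/\Sigma}\le Z(t)e^{-\cG(t)}\le C\sqrt{n/\Sigma'}.
\]
\item Let $g$ be a centered Gaussian vector with covariance $(\Lambda(\g_t)-W)^{-1}$. The Gibbs law of $\sigma$ has density at most $C\sqrt n$ with respect to the law of $\sqrt n\,g/|g|$.
\end{enumerate}
\end{lemma}

\section{High temperature}\label{sec:high}
Here the random saddle point is close to the deterministic one.

\begin{lemma}\label{lem:high}
Let $J$ be Gaussian, $t\to1$ and $n^{1/3}(1-t)\to\infty$. With $\kappa=\tilde\g_t-2\asymp(1-t)^2$,
\[
\log Z(t)=\cF(t)-\tfrac12U(2+\ii\kappa)+\tfrac14\log\kappa+\OP(1).
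\]
\end{lemma}
\begin{proof}
We have $n\kappa^{3/2}\to\infty$, so $x_1\le2+\kappa/20$ a.a.s.\ by (R2). On the interval $|\g-\tilde\g_t|\le\kappa/2$, Lemma \ref{lem:local}(ii) and Cauchy's estimate give $\Delta=\OP(\kappa^{-1})$ and $\Delta'=\OP(\kappa^{-2})$ uniformly. On the same interval $-s'\asymp\kappa^{-1/2}$ and $\psi_t'=O(1)$, so $\tilde G_t''\asymp n\kappa^{-1/2}$. Since $G_t'=\tilde G_t'-\Delta/2$,
\[
\g_t-\tilde\g_t=\OP(n^{-1}\kappa^{-1/2})=\oP(\kappa),\qquad\tilde G_t(\g_t)=\cF(t)+\OP(n^{-1}\kappa^{-3/2}).
\]
Integrate $\Delta$ along the broken line from $\g_t$ to $2+\ii\kappa$ through $2+\kappa+\ii\kappa/2$. The two parts of Lemma \ref{lem:local} give $U(\g_t)=U(2+\ii\kappa)+\OP(1)$. Finally, a.a.s.\ $\Sigma=-ns'(\g_t)-\Delta'(\g_t)\asymp n\kappa^{-1/2}$ and $\Sigma-\Sigma'\le n+C\kappa^{-2}=o(\Sigma)$. Now apply Lemma \ref{lem:saddle}(ii).
\end{proof}

\section{Critical and low temperature}\label{sec:low}
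Here the saddle point is within $\OP(n^{-2/3})$ of the edge. As in \cite{JKOP,CWL}, we expand the log-determinant around the edge.

\begin{lemma}\label{lem:low}
Let $J$ be Gaussian and $1-O(n^{-1/3})\le t\le5$. With $\kappa=n^{-2/3}$ and $\omega=2+a(t)$,
\[
\log Z(t)=\cF(t)-\tfrac12U(2+\ii\kappa)+\tfrac14\log\kappa+a(t)\hat x_1+\OP(\log\omega).
\]
\end{lemma}
\begin{proof}
Let $\g=2+A\kappa$ with $A$ a large constant. Then $n(\psi_t-s)(\g)\ge(c\sqrt A-C)n^{2/3}$ for large $n$. By (R2) and Lemma \ref{lem:local}(ii), we have $x_1<\g$ and $|\Delta(\g)|\le n^{2/3}$ with probability arbitrarily close to one if $A$ is large. In that case $G_t'(\g)>0$, so $x_1<\g_t<\g$. Hence $\g_t-2=\OP(\kappa)$.

Put $z_0=2+\ii\kappa$. Lemma \ref{lem:local}(i) gives
\[
S(z_0)=ns(2)+\OP(\kappa^{-1}),\qquad\sum_j|z_0-x_j|^{-2}=\kappa^{-1}|\im S(z_0)|=\OP(\kappa^{-2}).
\]
Therefore the set $I=\{j:|z_0-x_j|\le2|\g_t-z_0|\}$ has $\OP(1)$ elements. For $j\notin I$ we have $\g_t-x_j\ge|z_0-x_j|/2\ge\kappa/2$, and
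\begin{align}
\frac1{\g_t-x_j}&=\frac1{z_0-x_j}+O\Big(\frac{|\g_t-z_0|}{|z_0-x_j|^2}\Big),\label{eq:e1}\\
\log(\g_t-x_j)&=\log|z_0-x_j|+\re\frac{\g_t-z_0}{z_0-x_j}+O\Big(\frac{|\g_t-z_0|^2}{|z_0-x_j|^2}\Big).\label{eq:e2}
\end{align}
Sum \eqref{eq:e1} over $j\notin I$ and subtract the result from $S(\g_t)=n\psi_t(\g_t)$. By \eqref{eq:F},
\[
\sum_{j\in I}\frac\kappa{\g_t-x_j}=\frac{n^{1/3}(q_t-1)}{(1+y)^2}+\OP(1).
\]
This gives $\kappa/(\g_t-x_1)=\OP(\omega)$. Multiplying the same identity by $(\g_t-x_1)/\kappa$ gives $a(t)(\hat\g_t-\hat x_1)=\OP(1)$.

For $j\in I$ we now know that $\log(\g_t-x_j)=\log|z_0-x_j|+\OP(\log\omega)$. Also $n\int\log(|z_0-x|/(2-x))p_{\rm MP}(x)\,\dd x=O(1)$, since $\im s(2+\ii\eta)=O(\sqrt\eta)$. Summing \eqref{eq:e2}, and expanding the deterministic part of $G_t$ around $2$, we find
\[
\cG(t)=\tilde G_t(2)-\tfrac12U(z_0)+\tfrac n2(\psi_t(2)-s(2))(\g_t-2)+\OP(\log\omega).
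\]
By \eqref{eq:F}, the third term equals $a(t)\hat\g_t+\OP(1)=a(t)\hat x_1+\OP(1)$. If $t\ge1$, then $\tilde G_t(2)=\cF(t)$. If $t<1$, these differ by $O(1)$, because $\tilde G_t'=O(\kappa^{-1})$ on the interval $[2,\tilde\g_t]$ of length $O(\kappa)$.

Finally, $\Sigma=\OP(\omega^2\kappa^{-2})$, and a.a.s.\ $1/\Sigma'\le(\g_t-x_3)^2=\OP(\kappa^2)$ by (R2). Since $\frac12\log(n\kappa^2)=\frac14\log\kappa$, Lemma \ref{lem:saddle}(ii) completes the proof.
\end{proof}

\section{Independence of the Gaussian and Tracy--Widom terms}\label{sec:ind}
For Gaussian $J$, the ordered eigenvalues have density proportional to
$\prod_{i<j}(\lambda_i-\lambda_j)\prod_j\lambda_j^{(m-n-1)/2}e^{-N\lambda_j/2}$. Let $\Phi$ be a bounded Lipschitz function of them, and let $z\notin\R$. Integrate by parts along the vector field with components $\lambda_j/(z-x_j)$. There are no boundary terms, and we obtain
\[
\E\Big[\Phi\big(LS^2-LS'+y(m-n-1)S-n\Lambda S+n^2\big)\Big]=-2\,\E\sum_j\frac{L(x_j)}{z-x_j}\,\partial_j\Phi .
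\]
Substituting $S=ns+\Delta$ gives the loop equation
\begin{equation}\label{eq:loop}
\E\big[\Phi\,(L\Delta^2-nr\Delta+T)\big]=-2\,\E\sum_j\frac{L(x_j)}{z-x_j}\,\partial_j\Phi,\qquad T=\sum_j\frac{L(x_j)}{(z-x_j)^2}=-(LS)'.
\end{equation}

\begin{lemma}\label{lem:CLT}
Let $J$ be Gaussian, $n^{-2/3}\le\kappa\to0$ and $\ell=\log(1/\kappa)$. Then
$\big(\ell^{-1/2}(U(2+\ii\kappa)+\ell/4),\ \hat x_1\big)$ converges in distribution to $(\cN,\TW_1)$.
\end{lemma}
\begin{proof}
Put $z_0=2+\ii\kappa$ and $U=U(z_0)=\int_\kappa^\infty\im\Delta(2+\ii\eta)\,\dd\eta$. By Lemma \ref{lem:local}(i), restricting this integral to $[2\kappa,1]$ changes it by $O(1)$ in $L^2$. Fix $\phi\in C_c^1(\R)$, and let $\Phi=e^{\ii\xi U}\phi(\hat x_1)$ with $|\xi|\le1$. Then
\[
\partial_j\Phi=-\ii\xi\,\Phi\,\re\frac1{z_0-x_j}+O\big(n^{2/3}\mathbf 1_{\{j=1,\ |\hat x_1|\le C\}}\big).
\]
Take $z=2+\ii\eta$ with $2\kappa\le\eta\le1$, and divide \eqref{eq:loop} by $nr$, where $|r|\asymp\sqrt\eta$. We estimate each term in $L^1$, up to errors of order $\mathsf e=\eta^{-1/2}+\kappa^{1/2}\eta^{-3/2}$, using $n\kappa^{3/2}\ge1$.

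First, $L\Delta^2/(nr)=O(n^{-1}\eta^{-5/2})=O(\mathsf e)$. Cauchy's estimate and Lemma \ref{lem:local}(i) give $\|\Delta'(z)\|_2\le C\eta^{-2}$. Since $(Ls)'=-w/r$,
\[
\frac T{nr}=\frac w{r^2}+O(\mathsf e)=\frac1{4\ii\eta}+O(\mathsf e).
\]
Next let $z_1\in\{z_0,\bar z_0\}$, with corresponding parameter $w_1$. Then
\[
\frac1{nr}\sum_j\frac{L(x_j)}{(z-x_j)(z_1-x_j)}=\frac{(LS)(z_1)-(LS)(z)}{nr\,(z-z_1)}
=\frac{ww_1}{r(1-ww_1)}+O\Big(\frac1{n\kappa\eta^{3/2}}\Big)=\frac1{2\ii\eta}+O(\mathsf e).
\]
The last step uses $1-ww_1=r/2+O(\eta+\sqrt\kappa)$ and $|1-ww_1|\ge1-|w|\ge c\sqrt\eta$. The remaining part of $\partial_1\Phi$ contributes $O(n^{-1/3}\eta^{-3/2})=O(\mathsf e)$.

Subtracting the corresponding equation at $\bar z$, we obtain
\[
\E[\Phi\,\im\Delta(z)]=\eta^{-1}\big(-\tfrac14+\ii\xi\big)\E\Phi+O(\mathsf e).
\]
As $\int_{2\kappa}^1\mathsf e\,\dd\eta=O(1)$, the function $\varphi(\xi)=\E[e^{\ii\xi(U+\ell/4)}\phi(\hat x_1)]$ satisfies $\varphi'(\xi)=-\ell\xi\varphi(\xi)+O(1)$. Hence $\varphi(\xi)=e^{-\ell\xi^2/2}\,\E\phi(\hat x_1)+O(|\xi|)$. Replace $\xi$ by $\xi/\sqrt\ell$ and use (R2).
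\end{proof}

In both Lemma \ref{lem:high} and Lemma \ref{lem:low} we have $v^2=\ell/4+O(1)$, and
\[
-\tfrac12U+\tfrac14\log\kappa=-\tfrac12(U+\ell/4)-\ell/8 .
\]
The error terms there are $\oP(v+a(t))$. This proves Theorem \ref{thm:main} for Gaussian disorder and $t\le5$.

\section{General disorder}\label{sec:gen}
Fix $\e=1/200$. For $M\ge1$, let $Z_M(t)$ be the partition function restricted to
\[
\mathcal D_M=\Big\{(\sigma,\tau):\ \frac1n\sum_ie^{\sigma_i^2/M}\le24,\quad\frac1m\sum_je^{\tau_j^2/M}\le24\Big\}.
\]
This set has positive measure, and it is invariant under permutations and sign changes of the coordinates within each species. The next lemma is proved in Appendix \ref{app:B}.

\begin{lemma}\label{lem:deloc}
There is a constant $M_0$ such that, for any sequence $t\in[3/4,5]$, the following hold a.a.s.
\begin{enumerate}[(i)]
\item $Z_M(t)\ge Z(t)/2$ for $M=n^{2\e}$.
\item If $\g_t-x_1\ge n^{-1+\e}$, then $Z_{M_0}(t)\ge Z(t)/2$.
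\end{enumerate}
\end{lemma}

\subsection{Comparison with Gaussian disorder}
\begin{lemma}\label{lem:comp}
Fix $k$, and let $t_1,\dots,t_k\in[3/4,5]$. Let $\phi:\R^k\to[-1,1]$ have all partial derivatives of orders $1$ to $9$ bounded by $\theta$. Put $\Phi(X)=\phi(\log Z_M(t_1),\dots,\log Z_M(t_k))$. Replacing $J$ by a standard Gaussian matrix changes $\E\Phi$ by at most $C\theta+o(1)$ if $M$ is constant, and by at most $C\theta n^{1/8}+o(1)$ if $M=n^{2\e}$.
\end{lemma}
\begin{proof}
Choose $\delta_n\to0$ so slowly that $\delta_n^{-4}\E[J_{11}^4;|J_{11}|>\delta_n\sqrt N]\to0$ for both laws. Then $\max|X_{ij}|\le\delta_n$ a.a.s., and we condition on this at a cost of $o(1)$. The entries remain i.i.d., and under either law
\begin{equation}\label{eq:mom}
\E X_{11}=O(N^{-2}),\quad\E X_{11}^2=N^{-1}+O(N^{-2}),\quad\E|X_{11}|^3=O(N^{-3/2}),\quad\E X_{11}^4=O(N^{-2}).
\end{equation}
Interpolate as in \cite{KY}: each entry independently has the first law with probability $p$, and the second otherwise. The function $\Phi$ is invariant under permutations of rows and of columns, and there are $N^2$ entries. Write $\partial_{ij}=\partial/\partial X_{ij}$. Taylor's formula gives
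\begin{equation}\label{eq:lind}
\Big|\frac{\dd}{\dd p}\E\Phi\Big|\le C\sum_{l=1}^4\E\sup_{|X_{11}|\le\delta_n}|\partial_{11}^l\Phi|+CN^{1/2}|\E\Theta|,\qquad\Theta=\partial_{11}^3\Phi\big|_{X_{11}=0}.
\end{equation}
The derivatives of $\log Z_M(t)$ are joint cumulants of the variables $t\sigma_i\tau_j$ under the restricted Gibbs measure, which we denote by $\langle\cdot\rangle$ in this proof.

\emph{The last term of \eqref{eq:lind}.}
On $\mathcal D_M$ we have $|\sigma_i\tau_j|\le M\log(24m)$. So all derivatives of $\Phi$ of orders $1$ to $9$ are bounded by $\Xi=C\theta(M\log m)^9\le C\theta N^{1/2}$.

Changing the sign of a row or column of $X$ leaves $\Phi$ unchanged. Hence $\Theta$ is an odd function of $(X_{21},\dots,X_{n1})$. Change the signs of these entries one at a time. This writes $2\E\Theta$ as a telescoping sum, in which the even Taylor terms cancel. By \eqref{eq:mom},
\[
|\E\Theta|\le CN^{-3/2}\sum_{i=2}^n|\E_i\Theta_i|+CnN^{-2}\Xi,\qquad\Theta_i=\partial_{i1}^3\Theta\big|_{X_{i1}=0},
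\]
where under $\E_i$ the entries $X_{21},\dots,X_{i-1,1}$ have the reflected law. In turn, $\Theta_i$ is an odd function of $(X_{i2},\dots,X_{im})$. Changing these signs one at a time, with a third order remainder, gives $|\E_i\Theta_i|\le CmN^{-3/2}\Xi$. Therefore
\[
N^{1/2}|\E\Theta|\le CN^{1/2}(nmN^{-3}+nN^{-2})\,\Xi\le CN^{-1/2}\Xi\le C\theta.
\]

\emph{The sum in \eqref{eq:lind}.}
Let $\langle\cdot\rangle_x$ be the restricted Gibbs measure with $X_{11}$ replaced by $x\in[-\delta_n,\delta_n]$. By H\"older's inequality, it suffices to bound $\theta\,\E\sup_x\langle1+(\sigma_1\tau_1)^4\rangle_x$ at each of the $k$ temperatures. Put $\rho=(\sigma_1^2+\tau_1^2)/(2M)$. Exchangeability and the definition of $\mathcal D_M$ give $\E\langle e^\rho\rangle\le24$. On $\mathcal D_M$,
\[
|\sigma_1\tau_1|\le M\min\big\{\rho,\sqrt{2\rho\log(24n)}\big\}.
\]
Replacing $X_{11}$ by $x$ therefore changes the exponent by at most $10\delta_n|\sigma_1\tau_1|\le\rho/4+A$. Here $A=0$ if $M$ is constant, and $A=CM^2\log n$ otherwise. Consequently
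\[
\langle e^{\rho/2}\rangle_x\le e^{2A}\frac{\langle e^{3\rho/4}\rangle}{\langle e^{-\rho/4}\rangle}\le e^{2A}\langle e^\rho\rangle .
\]
The function $(3+\log u)^4$ is increasing and concave on $[1,\infty)$. Two applications of Jensen's inequality give
\[
\E\sup_x\langle(\sigma_1\tau_1)^4\rangle_x\le CM^4(3+2A+\log24)^4 .
\]
This is $O(1)$ for constant $M$, and $O(n^{24\e}\log^4n)=O(n^{1/8})$ for $M=n^{2\e}$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:TW}}
Put $h=n^{-1/10}$.

\emph{Step 1: a rough comparison.}
Apply Lemma \ref{lem:deloc}(i) to both disorders, and then Lemma \ref{lem:comp}. Any joint limit law of finitely many variables $\log Z(t_i)$ with $t_i\in[3/4,5]$, deterministically centered and divided by scales $\gg n^{1/8}$, is then the same as for Gaussian disorder. For $1+h\le t\le5$ we have $a(t)\ge cn^{7/30}$, so Theorem \ref{thm:main} holds in this range. Using Lemma \ref{lem:saddle}(i), we also obtain
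\begin{gather}
\cG(u)-\cF(u)=\oP(n^{1/2})\quad\text{for }u\in\{1-3h,\,1-2h,\,1-h,\,1\},\label{eq:rough}\\
(Y_2,Y_3,Y_4,Y_5)\to(\TW_1,\TW_1,\TW_1,\TW_1),\qquad Y_u=\frac{\cG(u)-\cF(u)}{a(u)}.\label{eq:joint}
\end{gather}
The four coordinates of the limit are the same variable, because $Y_u=\hat x_1+\oP(1)$ in the Gaussian case by Lemmas \ref{lem:low} and \ref{lem:CLT}.

\emph{Step 2: the range $t\le1+h$.}
By \eqref{eq:dq} and \eqref{eq:deriv}, for $u\in[3/4,5]$ the derivative $(\cG-\cF)'(u)$ equals $n(\g_u-\tilde\g_u)$ times a factor in $[c,C]$. Apply the mean value theorem and \eqref{eq:rough} on $[1-3h,1-2h]$ and on $[1-h,1]$. Since $\g_u$ and $\tilde\g_u$ decrease in $u$,
\[
\g_{1-3h}\ge\tilde\g_{1-2h}-\oP(n^{-2/5}),\qquad x_1<\g_1\le\tilde\g_{1-h}+\oP(n^{-2/5}).
\]
As $\tilde\g_{1-2h}-\tilde\g_{1-h}\sim12h^2$, we have $\g_u-x_1\ge h^2$ a.a.s.\ for $u=1-3h$. The same bound holds for all smaller $u$ by monotonicity. For $u=1-3h\le t\le1+h$, subtract the two instances of \eqref{eq:saddle} and keep only the first term:
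\[
\lambda_1\Big(\frac1{\g_t-x_1}-\frac1{\g_u-x_1}\Big)\le N\big(q_t(\g_t)-q_u(\g_u)\big)\le N\big(q_t(\g_u)-q_u(\g_u)\big)\le CNh .
\]
Thus a.a.s.\ $1/(\g_t-x_1)\le h^{-2}+Cnh\le n^{1-\e}$ for all $t\in[3/4,1+h]$. So Lemma \ref{lem:deloc}(ii) applies to both disorders. Lemma \ref{lem:comp}, with $M=M_0$ and $\theta=O(1/(v+a(t)))=o(1)$, now proves Theorem \ref{thm:main} for $t\le1+h$.

\emph{Step 3: the largest eigenvalue.}
By \eqref{eq:dq}, uniformly in $u>1$ and $\g\in[1,C_0]$,
\begin{equation}\label{eq:lin}
\frac Nu\big(q_u(\g)-q_u(2)\big)=a'(u)\,\hat\g\,e^{O(|\g-2|)}.
\end{equation}
Integrate \eqref{eq:deriv} over $[2,3]$, where $\g_u\ge\g_3$, and over $[4,5]$, where $\g_u\le\g_4$. Both $a(3)-a(2)$ and $a(5)-a(4)$ have order $n^{1/3}$, so \eqref{eq:joint} gives
\[
\hat\g_3\,e^{O(|\g_3-2|)}\le Y_5+\oP(1),\qquad\hat\g_4\,e^{O(|\g_4-2|)}\ge Y_5-\oP(1).
\]
Since $\hat\g_4\le\hat\g_3$, both variables are tight. The exponential factors therefore tend to one, and both variables equal $Y_5+\oP(1)$. By \eqref{eq:saddle}, a.a.s.
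\[
cN\le N\big(q_4(\g_4)-q_3(\g_3)\big)=\sum_j\frac{(\g_3-\g_4)\lambda_j}{(\g_4-x_j)(\g_3-x_j)}\le CN\,\frac{\g_3-\g_4}{\g_4-x_1}.
\]
Hence $\g_4-x_1\le C(\g_3-\g_4)=\oP(n^{-2/3})$, and $\hat x_1=Y_5+\oP(1)$. This proves Theorem \ref{thm:TW}.

\emph{Step 4: the range $t\ge5$.}
For $u\ge5$ we have $x_1<\g_u\le\g_4$, so $\hat\g_u=Y_5+\oP(1)$ uniformly in $u$. Integrating \eqref{eq:deriv} from $5$ to $t$ and using \eqref{eq:lin} gives $\cG(t)-\cF(t)=a(t)(Y_5+\oP(1))$. Since $q_t\ge t$, we have $a(t)\ge cn^{1/3}t\gg\log(nt)+v^2$. Lemma \ref{lem:saddle}(i) completes the proof of Theorem \ref{thm:main}.\qed

\section{Necessity of the fourth moment}\label{sec:nec}
\begin{proof}[Proof of Theorem \ref{thm:nec}]
Write $Q(Y,K)=\sup_x\PP(x\le Y\le x+K)$. It suffices to show that $Q(\log Z(1),K)\to0$ as $m\to\infty$, for all fixed $n$ and $K$.

The off-diagonal entries of $W$ have mean zero and variance $1/n$. By \eqref{eq:f}, $\log Z(1)=H(d_1,\dots,d_n)+\OP(1)$, where
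\[
H(d)=\log\int f\Big(\sum_id_i\sigma_i^2\Big)\dd\omega_n(\sigma),\qquad d_i=W_{ii}.
\]
The $d_i$ are i.i.d., and $\max_id_i\le2/y$ a.a.s.\ by the law of large numbers. In that case the argument of $f$ is at most $2N\le m$.

Let $k$ be distributed in proportion to the terms of the series for $f(x)$. Then $\E k=x(\log f)'(x)\le x/2$. By Jensen's inequality, $(\log f)'(x)=\E\frac{m/4}{m/2+k}\ge\frac14$ for $x\le m$. If $d_1=\max_id_i$, exchanging coordinates shows that $\sigma_1^2$ has mean at least one under the measure proportional to $f(\sum_i d_i\sigma_i^2)\dd\omega_n$. Hence $\partial H/\partial d_1\ge1/4$ for $\max_{i>1}d_i\le d_1\le2/y$. Decomposing according to the largest coordinate, and conditioning on the others, gives
\[
Q(H(d),K)\le n\,Q(d_1,4K)+o(1).
\]
Let $Y=J_{11}^2-J_{12}^2$. Esseen's inequality \cite{Es} states that $Q(\sum_{j\le m}J_{1j}^2,l)\le Cl\,(m\,\E\min\{Y^2,l^2\})^{-1/2}$. Take $l=4K\sqrt{nm}$. Since $\E Y^2=\infty$, we get $Q(d_1,4K)\to0$.
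\end{proof}

\appendix
\section{Appendix: Section \ref{sec:prelim} proofs}\label{app:A}
\subsection{Proof of Lemma \ref{lem:local}}
Fix a large constant $\eta_1$, and let $z=E+\ii\eta$ with $1\le E\le3$ and $0<\eta\le\eta_1$. Then $\re w>0>\im w$, and $|w|$, $|y+w|$, $|1+yw|$, $|L|$ all have order one. Put
\[
\tilde\Delta=\Delta-\frac{nr}L=S-\frac n{y+w},\qquad\Delta_-=\min\{|\Delta|,|\tilde\Delta|\},\qquad\Delta_+=\max\{|\Delta|,|\tilde\Delta|\}\asymp\Delta_-+n|r| .
\]
We have $\im S<0<\im\frac1{y+w}\asymp|\im s|\asymp|\im w|\asymp\im r$. Hence $|\im\Delta|\le C|\tilde\Delta|$, and so $|\im\Delta|\le C\Delta_-$. If $E\le2+4\eta$, then $\im r\asymp|r|$. In that case $|\tilde\Delta|\ge cn|r|$, and so $|\Delta|\le C\Delta_-$.

Since $L(x_j)\ge0$ and $LS=n(y+w)+L\Delta$,
\[
|T|\le\sum_j\frac{L(x_j)}{|z-x_j|^2}=\frac{|\im(LS)|}\eta\le\frac{C\Delta_+}\eta .
\]
In \eqref{eq:loop}, take $\Phi$ to be the complex conjugate of $L\Delta\tilde\Delta=L\Delta^2-nr\Delta$. Then $|\partial_j\Phi|\le C\Delta_+|z-x_j|^{-2}$, and we get
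\[
\E[\Delta_-^2\Delta_+^2]\le C\,\E[\eta^{-1}\Delta_-\Delta_+^2+\eta^{-2}\Delta_+^2].
\]
By Young's inequality, $\E[\Delta_-^2(\Delta_-^2+n^2|r|^2)]\le C\eta^{-2}\,\E[\Delta_-^2+n^2|r|^2]$. Since $\E\Delta_-^4\ge(\E\Delta_-^2)^2$, it follows that $\|\Delta_-\|_2\le C/\eta$.

Now let $z=2+\ii\eta$ with $\eta\ge\eta_1$, and take $\Phi=\bar\Delta$. Here $|r|\ge\eta$, $|L\Delta|\le Cn$ and $\|\sum_jL(x_j)\|_2\le Cn$. So \eqref{eq:loop} gives
\[
(\eta-C)\|\Delta\|_2^2\le C\eta^{-2}\|\Delta\|_2+C\eta^{-3},
\]
with $C$ independent of $\eta_1$. This proves (i).

For (ii), suppose that $x_1\le2+\kappa/20$. The function $\zeta\mapsto\Delta(2+\kappa+0.9\kappa\zeta)$ is analytic near the closed unit disc, with real Taylor coefficients $\alpha_k$. Since $|\sin k\vartheta|\le k\sin\vartheta$ on $[0,\pi]$, for $k\ge1$ we have
\[
|\alpha_k|=\frac2\pi\Big|\int_0^\pi\im\Delta(2+\kappa+0.9\kappa e^{\ii\vartheta})\sin k\vartheta\,\dd\vartheta\Big|\le kI,\qquad
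I=\int_0^\pi|\im\Delta(2+\kappa+0.9\kappa e^{\ii\vartheta})|\sin\vartheta\,\dd\vartheta .
\]
The bound $\|\im\Delta\|_2\le C/\eta$ gives $\E I\le C/\kappa$. The oscillation of $\Delta$ on $|z-2-\kappa|\le4\kappa/5$ is at most $CI$, and part (i) applies at the point $2+\kappa+\ii\kappa/2$ of this disc.\qed

\subsection{Proof of Lemma \ref{lem:saddle}}
Write $\Lambda=\Lambda(\g_t)$, $q=q_t(\g_t)$, $p_j=\lambda_j/\Lambda$ and $D=\prod_j(1-p_j)^{-1/2}$. Thus $e^{\cG(t)}=De^{B(q)}$.

\emph{A positive representation.}
For a unit vector $u$, let $p(u)=u^TWu/\Lambda$. The law of $u=g/|g|$ has density $D^{-1}(1-p(u))^{-n/2}$ with respect to the uniform law. By \eqref{eq:f}, the density in part (iii) is therefore
\begin{equation}\label{eq:dens}
\frac DZ\sum_{k\ge0}d_k\,\pi_k(p(u)),\qquad d_k=\frac{(t^2\Lambda\,nm/4)^k}{(n/2)_k(m/2)_k},\qquad\pi_k(p)=\frac{(n/2)_k}{k!}p^k(1-p)^{n/2}.
\end{equation}
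Let $K$ have the law $\PP(K=k)=\E\,\pi_k(p(g/|g|))$, with $W$ held fixed. Integrating \eqref{eq:dens} gives
\begin{equation}\label{eq:ZK}
Z=D\sum_kd_k\PP(K=k),\qquad\E\zeta^K=\prod_j\Big(\frac{1-p_j}{1-\zeta p_j}\Big)^{1/2}.
\end{equation}
The second formula holds because the uniform average of $(1-\zeta p(u))^{-n/2}$ is $\prod_j(1-\zeta p_j)^{-1/2}$. By \eqref{eq:saddle}, $K$ has mean $k_0=Nq/2\ge cn$. Put $b_j=p_j/(1-p_j)^2=\Lambda\lambda_j/(\g_t-x_j)^2$. The variance of $K$ is $V=\frac12\sum_jb_j$, and $k_0\le V\le k_0+2k_0^2$.

\emph{The weights.}
Stirling's formula gives $d_k\asymp\sqrt{(1+2k/n)(1+2k/m)}\,e^{\varphi(k)}$, where
\[
\varphi(k)=k\log(t^2\Lambda)+2k-\Big(k+\frac n2\Big)\log\Big(1+\frac{2k}n\Big)-\Big(k+\frac m2\Big)\log\Big(1+\frac{2k}m\Big).
\]
This function is concave, its maximum is $\varphi(k_0)=B(q)$, and $-\varphi''\asymp1/k_0$ on $[k_0/2,2k_0]$. With $d_*=\sqrt{(k_0/n)(1+k_0/m)}\,e^{B(q)}$, it follows that
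\begin{equation}\label{eq:dk}
d_k\ge cd_*\ \text{ for }|k-k_0|\le\sqrt{k_0},\qquad\sum_kd_k\le Cd_*\sqrt{k_0},\qquad\sum_{k<k_0/2}d_k\le Cd_*e^{-ck_0}.
\end{equation}
Stirling's formula also gives $\sup_p\pi_k(p)\le C\sqrt n/k$ for $k\ge1$. Hence
\begin{equation}\label{eq:up}
\sup_p\sum_kd_k\pi_k(p)\le Cd_*\sqrt{n/k_0}.
\end{equation}

\emph{Lower bound.}
The fourth cumulant of $K$ is $\frac12\sum_j(b_j+6b_j^2)$, so $\E(K-k_0)^4\le CV^2$. By H\"older's inequality, $\E(K-k_0)_+=\E(K-k_0)_-\ge c\sqrt V$. The Paley--Zygmund and Chebyshev inequalities now give
\[
\PP\big(c\sqrt V\le\pm(K-k_0)\le C\sqrt V\big)\ge c
\]
for each sign. So each of these two intervals contains an integer of probability at least $c/\sqrt V$. The logarithmic derivative of the generating function of $K$ has Taylor coefficients $\frac12\sum_jp_j^{l+1}$, $l\ge0$, so $K$ is unimodal by (R3). Thus $\PP(K=k)\ge c/\sqrt V$ whenever $|k-k_0|\le c\sqrt V$. By \eqref{eq:ZK} and \eqref{eq:dk},
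\begin{equation}\label{eq:lo}
Z\ge cDd_*\sqrt{k_0/V}\ge cDd_*/\sqrt{k_0}.
\end{equation}
Part (iii) follows from \eqref{eq:dens}, \eqref{eq:up} and \eqref{eq:lo}. Part (i) follows from the same bounds, because $k_0/m=yq/2\le Ct$.

\emph{Upper bound.}
Let $V'=\sum_{j\ge3}b_j$. The $b_j$ are nonincreasing, so their sum over each residue class of $j$ modulo $3$ is at least $V'/3$. For $|\vartheta|\le\pi$,
\[
|\E e^{\ii\vartheta K}|=\prod_j\big(1+4b_j\sin^2(\vartheta/2)\big)^{-1/4}\le(1+cV'\vartheta^2)^{-3/4}.
\]
Fourier inversion gives $\PP(K=k)\le C/\sqrt{V'}$, and hence $Z\le CDd_*\sqrt{k_0/V'}$. For $t\le5$ we have $d_*\sqrt{k_0}\asymp e^{B(q)}\sqrt n/y$, $V\le C\Sigma/y^2$ and $V'\ge\Sigma'/y^2$. Together with \eqref{eq:lo}, this proves (ii).\qed

\section{Appendix: Section \ref{sec:gen} proofs}\label{app:B}
We prove Lemma \ref{lem:deloc}. For $\g>x_1$, define the positive semidefinite matrices
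\[
R(\g)=(\Lambda(\g)-W)^{-1},\qquad P(\g)=X^TR(\g)X=\Lambda(\g)(\Lambda(\g)-X^TX)^{-1}-I .
\]

\subsection{Diagonal entries of the resolvent}
The proof below separates the few large entries of $X$ from the rest, a standard device under low moment assumptions (see, e.g., \cite{DY}).

\begin{lemma}\label{lem:res}
Let $t\in[3/4,5]$ and $\g_*=\max\{\g_t,\,x_1+n^{-1+\e}\}$. A.a.s., all diagonal entries of $R(\g_*)$ and $P(\g_*)$ are at most $C$.
\end{lemma}
\begin{proof}
On $\cE$, for $\g\ge\g_*$, we have $\|R\|\le n^{1-\e}$ and $\|P\|\le5Nn^{-\e}$. By \eqref{eq:dG}, \eqref{eq:saddle} and monotonicity in $\g$, there is a constant $C_1\ge1$ such that
\begin{equation}\label{eq:tr}
\Tr R\le C_1n,\qquad\Tr P\le C_1N,\qquad\Tr R^2\le C_1N^2m^{-\e},\qquad\Tr P^2\le5C_1N^2n^{-\e}.
\end{equation}
Let $\mathbf r_i$ and $\mathbf c_j$ be the rows and columns of $X$. Let $P^{(i)}$ be $P$ computed with $\mathbf r_i$ set to zero, and let $R^{[j]}$ be $R$ computed with $\mathbf c_j$ set to zero. Then $0\le P^{(i)}\le P$ and $0\le R^{[j]}\le R$. The differences have rank at most one, so their traces are $o(N)$. The Schur and Sherman--Morrison formulas read
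\begin{equation}\label{eq:schur}
\frac1{R_{ii}}=\Lambda-|\mathbf r_i|^2-\mathbf r_i^TP^{(i)}\mathbf r_i,\qquad\frac1{1+P_{jj}}=1-\mathbf c_j^TR^{[j]}\mathbf c_j .
\end{equation}

\emph{Concentration.}
Let $(\mathbf x,A,d)$ denote either $(\mathbf r_i,P^{(i)},n)$ or $(\mathbf c_j,R^{[j]},m)$. In each case there are $d$ such vectors, each has $N^2/d$ entries, and for deterministic $\g$ the matrix $A$ is independent of $\mathbf x$. We claim that a.a.s., uniformly over all these vectors and all $\g\in n^{-1}\mathbb Z\cap[1,C_0]$,
\begin{equation}\label{eq:conc}
|\mathbf x|^2=N/d+o(1),\qquad\mathbf x^TA\mathbf x=N^{-1}\Tr A+o(1),
\end{equation}
where the second estimate is asserted only when
\begin{equation}\label{eq:hyp}
A\ge0,\qquad\max_kA_{kk}\le4C_1,\qquad\Tr A\le C_1N,\qquad\Tr A^2\le5C_1N^2d^{-\e}.
\end{equation}

Call an entry of $\mathbf x$ large if its modulus exceeds $d^{-1/8}$. A given vector has three or more large entries with probability $O(d^{-3/2})$. So a.a.s.\ every vector has at most two, and they are $o(1)$ because a.a.s.\ $\max|X_{ij}|\le\delta_n$, with $\delta_n$ as in the proof of Lemma \ref{lem:comp}. Write $\mathbf x=\mathbf l+\mathbf b+\mathbf z$, where $\mathbf l$ consists of the large entries and $\mathbf b=\E(\mathbf x-\mathbf l)$. The entries of $\mathbf b$ are $O(N^{-2}d^{3/8})$. Under \eqref{eq:hyp}, we thus have $\mathbf l^TA\mathbf l=o(1)$ and $\mathbf b^TA\mathbf b\le|\mathbf b|^2\Tr A=o(1)$.

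The entries of $\mathbf z$ have moments
\[
\nu_2=N^{-1}+O(N^{-2}d^{1/4})=(1+o(1))N^{-1},\qquad\nu_p\le C_pN^{-2}d^{-(p-4)/8}\quad(p\ge4).
\]
Under \eqref{eq:hyp}, $|A_{kl}|\le4C_1$ and $\nu_2(A^2)_{kk}\le\nu_2\|A\|A_{kk}\le C$. So (R4) gives, conditionally on $A$,
\[
\E|\mathbf z^TA\mathbf z-\nu_2\Tr A|^p\le C_p\big(d^{-p\e/2}+d^{-(p-4)/8}\big).
\]
For $p$ large, the deviation exceeds $d^{-\e/4}$ with probability $O(d^{-3})$, which allows a union bound over the $O(dn)$ cases. The triangle inequality for the seminorm $|A^{1/2}\cdot|$ gives the second part of \eqref{eq:conc}. For the first part, write $|\mathbf x|^2=|\mathbf l|^2+|\mathbf x-\mathbf l|^2$. The last term has mean $N/d+O(d^{-3/4})$. By Rosenthal's inequality its $p$th central moment is $O(d^{-p/2}+d^{-p/4})$, so the same union bound applies.

\emph{Induction along the grid.}
Let $\Upsilon(\g)$ be the largest diagonal entry of $R(\g)$ and $P(\g)$. Suppose that $\g\in[\g_*,C_0]$ is a grid point with $\Upsilon(\g)\le4C_1$. Then \eqref{eq:hyp} holds by \eqref{eq:tr}. By \eqref{eq:schur} and \eqref{eq:conc}, the numbers $1/R_{ii}$ agree with one another up to $o(1)$, and so do the numbers $1/(1+P_{jj})$. By \eqref{eq:tr}, some $R_{ii}$ and some $P_{jj}$ are at most $C_1$. Hence $\Upsilon(\g)\le2C_1$.

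At $\g=C_0\ge x_1+1$ we have $R_{ii}\le1$ and $P_{jj}\le|\mathbf c_j|^2\le2$. Decreasing $\g$ by at most $1/n$ within $[\g_*,C_0]$ multiplies each $(\g-x_j)^{-1}$, and hence $\Upsilon$, by at most $2$. Induction gives $\Upsilon(\g_*)\le4C_1$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:deloc}}
Put $p=2/\e$. Let $\xi$ be a centered Gaussian vector in $\R^d$ whose covariance $\Gamma$ satisfies
\begin{equation}\label{eq:cov}
\max_k\Gamma_{kk}\le\frac1{6p},\qquad\|\Gamma\|\le Cdn^{-\e}.
\end{equation}
The function $H(\xi)=d^{-1}\sum_ke^{\xi_k^2}$ has mean at most $3/2$, and $|\nabla H|^2\le4d^{-2}\sum_ke^{3\xi_k^2}$. The Gaussian Poincar\'e inequality in $L^p$ gives
\[
\|H-\E H\|_p\le C_p\|\Gamma\|^{1/2}\big\||\nabla H|\big\|_p\le Cn^{-\e/2},\qquad\text{so}\qquad\PP(H>2)\le C/n.
\]

Now fix $X$ in $\cE$ and in the event of Lemma \ref{lem:res}, and let $g$ be as in Lemma \ref{lem:saddle}(iii). The vectors $g$ and $X^Tg$ have covariances $R(\g_t)$ and $P(\g_t)$. Comparing $(\g_t-x_j)^{-1}$ with $(\g_*-x_j)^{-1}$, we get
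\[
\Upsilon(\g_t)\le C\max\Big\{1,\frac{n^{-1+\e}}{\g_t-x_1}\Big\},\qquad
\max\Big\{\frac{\|R(\g_t)\|}n,\frac{\|P(\g_t)\|}m\Big\}\le\frac5{n(\g_t-x_1)}.
\]
Recall that $\g_t-x_1\ge c/n$. Given any constant $C_2$, it follows that $C_2g/\sqrt M$ and $C_2X^Tg/\sqrt M$ satisfy \eqref{eq:cov} in case (i). They also do so in case (ii), provided that $M=M_0$ is large enough.

At least half of the eigenvalues of $R(\g_t)$ are bounded below by a constant, so $|g|^2\ge cn$ with probability at least $1-e^{-cn}$. Choose $C_2$ large in terms of this $c$. By Lemma \ref{lem:saddle}(iii), with Gibbs probability $1-O(n^{-1/2})$,
\begin{equation}\label{eq:sig}
\frac1n\sum_ie^{\sigma_i^2/M}\le2,\qquad\frac1m\sum_je^{2h_j^2/M}\le2,\qquad\text{where }\mathbf h=tX^T\sigma .
\end{equation}
Conditionally on $\sigma$, equation \eqref{eq:f} gives
\[
\langle e^{u\tau_j}\mid\sigma\rangle=\frac{f(|\mathbf h+u\mathbf e_j|^2)}{f(|\mathbf h|^2)}\le e^{|uh_j|+u^2/2}.
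\]
Average over a centered Gaussian $u$ of variance $2/M$. For $M\ge4$ this yields $\langle e^{\tau_j^2/M}\mid\sigma\rangle\le3e^{2h_j^2/M}$. On the event \eqref{eq:sig}, Markov's inequality then shows that $\frac1m\sum_je^{\tau_j^2/M}\le24$ with conditional probability at least $3/4$. Hence $\mathcal D_M$ has Gibbs probability at least $1/2$.\qed

\end{document}
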